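# The Cup Length of the Nerve of a Compact Homogeneous Space

Claude

*Autonomous unpublished manuscript*

## Abstract

The nerve $X_{G/H}$ of a compact homogeneous space is the space of its nested non-toral homogeneous foliations. Its topology detects invariant Einstein metrics. Böhm and Kerr asked for which spaces its cup length is arbitrarily large. We prove that the cup length and the Lusternik–Schnirelmann category of $X_{G/H}$ are at most $C\,(1+\dim N_G(H)/H)$, where $C$ is an absolute constant, and that this linear growth is attained. Thus unbounded cup length requires gauge groups of unbounded dimension, and it never occurs for Böhm's simplicial complex. Nevertheless, this complex can have homology in arbitrarily many degrees. We also reduce the computation of its homotopy type to the case of a simple group.

## Introduction

The subject of this paper is Problem 6 of Böhm and Kerr [BK], which asks for a description of compact homogeneous spaces whose nerves have arbitrarily large cup length. In Chapter 1 we replace the nerve by a partially ordered set of semisimple subalgebras consisting of finitely many orbits of the gauge group $N_G(H)/H$. We then obtain general estimates for its category.

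In Chapter 2 we prove the main result, Theorem 2.2:
$$\operatorname{cup}X_{G/H}\le\operatorname{cat}X_{G/H}\le C\,(1+\dim N_G(H)/H).$$
The constant does not depend on $G$ or $H$. In particular, the families asked for do not exist among spaces with finite gauge group, although the nerves of these spaces have unbounded dimension.

In Chapter 3 we give a criterion for large cup length and show that the bound has the correct order. We then address two related questions in [BK]. We find spaces with finite gauge group whose nerves have many non-zero homology groups, and we reduce Problem 5, the classification of non-contractible complexes, to the computation of the complexes of simple groups.

# Chapter 1

Section 1.1 recalls the nerve and the earlier work on it. The remaining sections provide the tools used in Chapter 2.

## 1.1 The Nerve of a Compact Homogeneous Space

Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup. The invariant Einstein metrics of volume one on $G/H$ are the critical points of the scalar curvature. Wang and Ziller [WZ] showed that the behaviour of this function at infinity is governed by the fibrations $K/H\to G/H\to G/K$. Böhm, Wang and Ziller [BWZ] organised the intermediate subalgebras into a graph, Böhm [Bö] into a finite simplicial complex $\Delta_{G/H}$, and Graev [Gr] into the nerve $X_{G/H}$. If $G/H$ has finite fundamental group and either $\Delta_{G/H}$ or $X_{G/H}$ is non-contractible, then $G/H$ has an invariant Einstein metric.

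An account of this theory is given in [BK], together with computations for products, for Stiefel manifolds and, following Rauße, for spaces of equal rank. Examples in [BWZ] and [Gr] show that the nerve may contain orbits of positive dimension. We know of no earlier general bound for its cup length other than its dimension.

We fix an $\operatorname{Ad}G$-invariant scalar product $Q$ on $\mathfrak g$. For a subspace $\mathfrak a$, let $P_{\mathfrak a}$ be the orthogonal projection with kernel $\mathfrak a$. For a compact set $\mathcal A$ of subspaces, ordered by inclusion, put
$$|\mathcal A|=\Big\{\sum t_iP_{\mathfrak a_i}:\ \mathfrak a_1\subsetneq\dots\subsetneq\mathfrak a_r\text{ in }\mathcal A,\ t_i>0,\ \sum t_i=1\Big\}.$$
For a subalgebra $\mathfrak k$ we write $\mathfrak k'=[\mathfrak k,\mathfrak k]$. This algebra is semisimple, where we count $0$ as semisimple.

**Definition 1.1.** A subalgebra $\mathfrak k$ with $\mathfrak h\subsetneq\mathfrak k\subsetneq\mathfrak g$ is *non-toral* if $\mathfrak k'\ne\mathfrak h'$. The *nerve* is $X_{G/H}=|\mathcal K|$, where $\mathcal K$ is the set of non-toral subalgebras.

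Throughout,
$$d=\dim N_G(H)/H .$$
If $d=0$, then $\mathcal K$ is finite and $X_{G/H}=\Delta_{G/H}$. In general $\Delta_{G/H}=X_{G/\tilde H}$, where $\tilde H/H$ is a maximal torus of $N_G(H)/H$. The space $G/\tilde H$ has finite gauge group (see [BK]).

The *cup length* $\operatorname{cup}X$ is the largest number of cohomology classes of positive degree with non-zero product, over any commutative coefficient ring. By $\operatorname{cat}X$ we mean the largest Lusternik–Schnirelmann category of a component of $X$, normalised so that a point has category $0$. Both are $0$ for the empty set. We use the standard inequality $\operatorname{cup}X\le\operatorname{cat}X$.

The first lemma is a topological form of the order homotopy lemma of [Qu].

**Lemma 1.1.** *A continuous order-preserving map $f:\mathcal A\to\mathcal B$ between compact sets of subspaces induces a continuous map $|\mathcal A|\to|\mathcal B|$. If $g$ is another such map and $f(\mathfrak a)\subset g(\mathfrak a)$ for all $\mathfrak a$, the induced maps are homotopic.*

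*Proof:* For $x\in|\mathcal A|$ and $0<s\le1$, let $\kappa_x(s)$ be the sum of the eigenspaces of $x$ with eigenvalue less than $s$. Then $\kappa_x$ is an increasing step function with values in $\mathcal A$, and $x=\int_0^1P_{\kappa_x(s)}\,ds$. The induced maps are the two ends of the homotopy
$$(x,t)\longmapsto\int_0^tP_{f(\kappa_x(s))}\,ds+\int_t^1P_{g(\kappa_x(s))}\,ds .$$
The subspaces occurring here form a chain, so the values lie in $|\mathcal B|$. The space $|\mathcal A|$ is a quotient of the compact space of weakly increasing chains of length $1+\dim\mathfrak g$ with barycentric coordinates. On that space the formula is continuous. $\Box$

## 1.2 Reduction to Semisimple Subalgebras

Let $Z$ be the identity component of the centraliser of $H$, with Lie algebra $\mathfrak z$. The normaliser of $\mathfrak h$ is $\mathfrak h+\mathfrak z$, so $d=\dim\mathfrak z/(\mathfrak z\cap\mathfrak h)$. Put
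$$\mathcal L=\{\mathfrak s\subset\mathfrak g\text{ semisimple}:\ \mathfrak h'\subset\mathfrak s,\ [\mathfrak h,\mathfrak s]\subset\mathfrak s\},\qquad\mathcal P=\mathcal L\setminus\{\mathfrak h',\mathfrak g'\}.$$
The words *invariant* and *equivariant*, without qualification, refer to $Z$.

**Lemma 1.2.** *For every $r$, the chains of $r$ elements of $\mathcal L$ form finitely many $Z$-orbits, each of dimension at most $d$.*

*Proof:* A compact Lie algebra has finitely many conjugacy classes of semisimple subalgebras (see [BWZ]). Applying this successively from the top of a chain, we see that chains of $r$ semisimple subalgebras form finitely many $G$-orbits.

In one such orbit, the chains normalised by $H$ form a compact submanifold. By complete reducibility, its tangent space at any point is the image of $\mathfrak g^H=\mathfrak z$. Hence the $Z$-orbits in it are open, and there are finitely many. Finally, $Z\cap H$ acts trivially on them. $\Box$

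In particular, invariant subsets of $\mathcal L$ are open and closed, and equivariant maps defined on them are continuous.

**Proposition 1.1.** *If $\mathfrak h+\mathfrak g'=\mathfrak g$, then $X_{G/H}\simeq|\mathcal P|$. Otherwise $X_{G/H}$ is empty or contractible.*

This is the passage to almost semisimple subalgebras used in [Gr] and [BK].

*Proof:* We first show that $\mathfrak k\mapsto\mathfrak k'$ is continuous. Let $\mathfrak k_j\to\mathfrak k$. Along a subsequence, the $\mathfrak k_j'$ are conjugate and converge to a semisimple algebra $\mathfrak s$, while the centres of the $\mathfrak k_j$ converge to a central complement of $\mathfrak s$ in $\mathfrak k$. Thus $\mathfrak s=\mathfrak k'$. This also shows that $\mathcal K$ is compact.

The map $\mathfrak s\mapsto\mathfrak h+\mathfrak s$ is continuous on $\mathcal L$, and
$$(\mathfrak h+\mathfrak s)'=\mathfrak s,\qquad\mathfrak h+\mathfrak k'\subset\mathfrak k .$$
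If $\mathfrak h+\mathfrak g'=\mathfrak g$, these two maps go between $\mathcal K$ and $\mathcal P$, and they induce homotopy equivalences by Lemma 1.1. Otherwise they go between $\mathcal K$ and $\mathcal L\setminus\{\mathfrak h'\}$, which is empty or has a largest element. $\Box$

## 1.3 Estimates for the Category

**Definition 1.2.** For an invariant subset $\mathcal A\subset\mathcal P$, let $\nu(\mathcal A)$ be the least number of open subsets covering $|\mathcal A|$ whose inclusions into $|\mathcal P|$ are homotopic to locally constant maps.

Clearly $\operatorname{cat}|\mathcal P|\le\nu(\mathcal P)$. Part (iv) below is the contraction that underlies the complementation formula of Björner and Walker [BWa].

**Lemma 1.3.** *Let $\mathcal A,\mathcal B\subset\mathcal P$ be invariant.*

*(i) If the inclusion of $|\mathcal A|$ in $|\mathcal P|$ is homotopic to a map into $|\mathcal B|$, then $\nu(\mathcal A)\le\nu(\mathcal B)$.*

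*(ii) $\nu(\mathcal A\cup\mathcal B)\le\nu(\mathcal A)+\nu(\mathcal B)$.*

*(iii) If every chain in $\mathcal A$ has at most $r$ elements, then $\nu(\mathcal A)\le d+r$.*

*(iv) Let $\mathfrak r\in\mathcal L\setminus\{\mathfrak g'\}$ be fixed by $Z$, and put*
$$\mathcal N(\mathfrak r)=\{\mathfrak s\in\mathcal P:(\mathfrak s\cap\mathfrak r)'\ne\mathfrak h'\}.$$
*Then $\nu(\mathcal N(\mathfrak r))\le1$.*

*Proof:* (i) Pull back a cover of $|\mathcal B|$.

(ii) Let $w(x)$ be the sum of the barycentric coordinates of $x\in|\mathcal A\cup\mathcal B|$ at elements of $\mathcal A$. This function is continuous, since $\mathcal A$ is open and closed. The open sets $\{w>0\}$ and $\{w<1\}$ deform along straight lines into $|\mathcal A|$ and $|\mathcal B|$, respectively. Pull back the two covers.

(iii) By Lemma 1.2, $|\mathcal A|$ is a compact semialgebraic set of dimension at most $d+r-1$. Triangulate it and subdivide barycentrically. For each $j$, the open stars of the barycentres of the $j$-simplices are disjoint and contractible. Their unions give a cover by at most $d+r$ sets.

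(iv) If $\mathcal N(\mathfrak r)$ is not empty, then $\mathfrak r\in\mathcal P$. Apply Lemma 1.1 to $\mathfrak s\supset(\mathfrak s\cap\mathfrak r)'\subset\mathfrak r$. $\Box$

We shall repeatedly use the following consequence of the definition:

$(*)$ *If $\mathfrak s\in\mathcal P\setminus\mathcal N(\mathfrak r)$, every semisimple subalgebra of $\mathfrak s\cap\mathfrak r$ lies in $\mathfrak h'$.*

## 1.4 Split Subalgebras

Let $\mathfrak s\in\mathcal L$. Its simple ideals are normalised by $\mathfrak h$. Call two of them equivalent if there is a Lie algebra isomorphism between them commuting with $\operatorname{ad}\mathfrak h$.

**Definition 1.3.** A *block* of $\mathfrak s$ is the sum $\mathfrak s_I$ of the simple ideals in one equivalence class $I$. We call $\mathfrak s$ *split* if $\mathfrak h'=\bigoplus_I(\mathfrak h'\cap\mathfrak s_I)$. The set of split elements of $\mathcal P$ is denoted by $\mathcal E$.

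**Lemma 1.4.** *If $\mathfrak s\in\mathcal L$ is not split, then $|\mathcal P_{<\mathfrak s}|$ is contractible, where $\mathcal P_{<\mathfrak s}=\{\mathfrak t\in\mathcal P:\mathfrak t\subsetneq\mathfrak s\}$.*

*Proof:* Let $\pi_I:\mathfrak s\to\mathfrak s_I$ be the projections. For $\mathfrak t\in\mathcal L$ with $\mathfrak t\subset\mathfrak s$, put $c(\mathfrak t)=\bigoplus_I\pi_I(\mathfrak t)$. Then $c(\mathfrak t)\in\mathcal L$ and $\mathfrak t\subset c(\mathfrak t)$.

Suppose that $c(\mathfrak t)=\mathfrak s$. The projection onto each simple ideal $\mathfrak s_i$ is then an isomorphism on one simple ideal $\mathfrak t(i)$ of $\mathfrak t$ and vanishes on the others. If $\mathfrak t(i)=\mathfrak t(j)$ with $i\ne j$, then $\mathfrak s_i$ and $\mathfrak s_j$ belong to the same block, and $\mathfrak t$ does not project onto that block. Hence the $\mathfrak t(i)$ are distinct, and $\mathfrak t=\mathfrak s$.

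Thus $c$ maps $\mathcal P_{<\mathfrak s}$ to itself. It is continuous, since it commutes with the stabiliser of $\mathfrak s$ in $Z$, which has finitely many orbits on $\mathcal P_{<\mathfrak s}$ by Lemma 1.2. As $\mathfrak s$ is not split, $c(\mathfrak h')\in\mathcal P_{<\mathfrak s}$. The inclusions $\mathfrak t\subset c(\mathfrak t)\supset c(\mathfrak h')$ give a contraction. $\Box$

**Proposition 1.2.** *The inclusion $|\mathcal E|\subset|\mathcal P|$ is a homotopy equivalence. In particular, $\nu(\mathcal P)\le\nu(\mathcal E)$.*

*Proof:* We remove the orbits of non-split elements one at a time, starting with the subalgebras of largest dimension. Let $\mathcal A$ be the set remaining at some stage and $O$ the next orbit.

For $\mathfrak s\in O$, no smaller subalgebra has been removed. Its link is therefore the join $|\mathcal P_{<\mathfrak s}|*|\mathcal A_{>\mathfrak s}|$, which is contractible by Lemma 1.4. These links form a homogeneous fibre bundle $\Lambda\to O$ of compact semialgebraic sets, whose projection is consequently a homotopy equivalence.

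The space $|\mathcal A|$ is the double mapping cylinder of $O\leftarrow\Lambda\to|\mathcal A\setminus O|$. Hence $|\mathcal A\setminus O|\subset|\mathcal A|$ is a homotopy equivalence. The last assertion follows from Lemma 1.3 (i). $\Box$

# Chapter 2

In this chapter we estimate $\nu(\mathcal P)$. Divide $\mathfrak g$ by its centre and by the simple ideals contained in $\mathfrak h$, and replace $\mathfrak h$ by its image. This does not change $\mathcal P$ up to isomorphism, and it does not increase $d=\dim(\mathfrak g/\mathfrak h)^H$. We therefore assume in Sections 2.1–2.3 that $\mathfrak g$ is semisimple and that none of its simple ideals lies in $\mathfrak h$.

## 2.1 Non-Simple and Exceptional Groups

If $\mathfrak g$ is exceptional, chains have fewer than $248$ elements. Hence $\nu(\mathcal P)\le d+248$.

**Proposition 2.1.** *If $\mathfrak g$ has at least two simple ideals, then $\nu(\mathcal P)\le d+3$.*

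*Proof:* Let $\mathfrak g_1,\mathfrak g_2$ be distinct simple ideals. Suppose first that $\mathfrak h'+\mathfrak g_1=\mathfrak h'+\mathfrak g_2=\mathfrak g$. Every $\mathfrak s\in\mathcal L$ then equals $\mathfrak h'+(\mathfrak s\cap\mathfrak g_1)$. Since $\mathfrak h'$ projects onto $\mathfrak g_1$, the algebra $\mathfrak s\cap\mathfrak g_1$ is an ideal of $\mathfrak g_1$. Hence $\mathcal P$ is empty.

We may thus assume that $\mathfrak r=\mathfrak h'+\mathfrak g_1$ belongs to $\mathcal P$. Put
$$\mathcal J=\{\mathfrak s\in\mathcal P:\mathfrak s+\mathfrak g_1\ne\mathfrak g\}.$$
The inclusions $\mathfrak s\subset\mathfrak s+\mathfrak g_1\supset\mathfrak r$ give $\nu(\mathcal J)\le1$.

If $\mathfrak s$ lies outside $\mathcal J\cup\mathcal N(\mathfrak r)$, then $\mathfrak s+\mathfrak g_1=\mathfrak g$. Moreover, the semisimple ideal $\mathfrak s\cap\mathfrak g_1$ equals $\mathfrak h'\cap\mathfrak g_1$ by $(*)$. All such $\mathfrak s$ have the same dimension, so no two are comparable. Lemma 1.3 gives $\nu(\mathcal P)\le1+1+(d+1)$. $\Box$

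## 2.2 Reducible Subalgebras of a Classical Algebra

Let $\mathfrak g$ be simple and classical, with natural complex module $V$. Then either $\mathfrak g=\mathfrak{su}(V)$, or $\mathfrak g$ consists of the elements of $\mathfrak{su}(V)$ commuting with an antiunitary map $J$ such that $J^2=\pm1$. In the first case all references to $J$ are to be omitted.

Write $\mathcal P=\mathcal R\cup\mathcal I$, according to whether $\mathfrak h+\mathfrak s$ is reducible or irreducible on $V$.

**Lemma 2.1.** *The multiplicity $\mu$ of an irreducible $\mathfrak h$-module in $V$ satisfies $\mu^2\le4(d+1)$.*

*Proof:* We may assume $\mu\ge3$. Then $\mathfrak z$ has a semisimple ideal isomorphic to $\mathfrak{su}(\mu)$, $\mathfrak{so}(\mu)$ or $\mathfrak{sp}(\mu/2)$. It meets $\mathfrak h$ trivially, since $\mathfrak h\cap\mathfrak z$ is central in $\mathfrak z$. Thus $d\ge\mu(\mu-1)/2\ge\mu^2/3$. $\Box$

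**Proposition 2.2.** $\nu(\mathcal R)\le33(d+1)$.

*Proof:* For $\mathfrak s\in\mathcal R$, let $B(\mathfrak s)\subsetneq\operatorname{End}V$ be the unital associative complex algebra generated by $\mathfrak h+\mathfrak s$, and put
$$\beta(\mathfrak s)=(\mathfrak g\cap B(\mathfrak s))'.$$
The map $\beta$ is equivariant and order-preserving. Also $\mathfrak s\subset\beta(\mathfrak s)$ and $B(\beta(\mathfrak s))=B(\mathfrak s)$. Hence $\beta$ maps $\mathcal R$ to
$$\mathcal B=\{\mathfrak s\in\mathcal R:\beta(\mathfrak s)=\mathfrak s\},$$
and $\nu(\mathcal R)\le\nu(\mathcal B)$.

Choose an $\mathfrak h$-isotypic component of $V$, of multiplicity $\mu$. Let $U$ be the sum of this component and its image under $J$. Then $U$ has at most $2\mu$ irreducible summands. The orthogonal projection $e$ onto $U$ commutes with $\mathfrak h$ and $J$, and lies in the unital algebra generated by $\mathfrak h$.

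Suppose that $U=V$. The commutant of $\mathfrak h$ has dimension at most $2\mu^2$. Along a chain in $\mathcal B$ the algebras $B(\mathfrak s)$ strictly increase, so their commutants strictly decrease. A chain therefore has at most $2\mu^2$ elements, and $\nu(\mathcal B)\le d+2\mu^2$.

Suppose now that $U\ne V$. Conjugation by $2e-1$ is a non-trivial involution $\sigma$ of $\mathfrak g$. It fixes $\mathfrak h$ pointwise and commutes with $Z$. It also preserves every $\mathfrak s\in\mathcal B$, because $e\in B(\mathfrak s)$.

Put $\mathfrak r=(\mathfrak g^\sigma)'$ and let $\mathfrak s\in\mathcal B\setminus\mathcal N(\mathfrak r)$. Write $\mathfrak s=\mathfrak s^\sigma\oplus\mathfrak p$, where $\mathfrak p$ is the $(-1)$-eigenspace. By $(*)$ we have $(\mathfrak s^\sigma)'=\mathfrak h'$. Consequently,
$$\mathfrak s=\mathfrak s'=\mathfrak h'+[\mathfrak p,\mathfrak p]+\mathfrak p.\tag{2.1}$$

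We bound the length of $\mathfrak p$ as a real $\mathfrak h'$-module. The algebra $B(\mathfrak s)$ is a sum of matrix algebras, whose units $p_j$ are permuted by $J$. Accordingly, $\mathfrak s=\beta(\mathfrak s)$ is a direct sum of semisimple algebras of type $\mathfrak{su}$, $\mathfrak{so}$ or $\mathfrak{sp}$, at most one for each $J$-orbit of the $p_j$. Each has at most two simple ideals.

The $p_j$ commute with $e$ and with $\mathfrak h$, so at most $2\mu$ of the spaces $p_jU$ are non-zero. A summand of $\mathfrak s$ whose projections annihilate $U$ is fixed pointwise by $\sigma$. Hence at most $4\mu$ simple ideals of $\mathfrak s$ are not fixed pointwise.

By the decomposition of a symmetric pair into irreducible ones [He, Ch. VIII], $\mathfrak p$ is a sum of at most $4\mu$ irreducible real $\mathfrak s^\sigma$-modules. Since $\mathfrak s^\sigma$ is the sum of $\mathfrak h'$ and its own centre, each has length at most two over $\mathfrak h'$. Thus $\mathfrak p$ has length at most $8\mu$.

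By (2.1), $\mathfrak p$ is non-zero and strictly increases along a chain in $\mathcal B\setminus\mathcal N(\mathfrak r)$. Such a chain has at most $8\mu$ elements, so $\nu(\mathcal B)\le1+d+8\mu$.

In both cases $\nu(\mathcal B)\le1+d+8\mu^2$, and Lemma 2.1 completes the proof. $\Box$

## 2.3 Irreducible Subalgebras of a Classical Algebra

Let $\mathfrak s\in\mathcal I$. By Schur's lemma, the centre of $\mathfrak h+\mathfrak s$ consists of traceless scalars and so vanishes. Hence $\mathfrak h\subset\mathfrak s$. The module $V$ is a tensor product $\bigotimes V_i$ of non-trivial irreducible modules of the simple ideals $\mathfrak s_i$. For $X\in\mathfrak s$ we write $X^{(i)}$ for its component in $\mathfrak s_i$.

We need the following consequence of Dynkin's classification.

**Theorem 2.1** ([Dy, Table 5]; see also [Se, Theorem 1 and Table 1])**.** *There is an integer $\ell\ge3$ such that, for every finite-dimensional Hermitian space $W$:*

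*(i) a chain of simple subalgebras of $\mathfrak{su}(W)$, all irreducible on $W$, has at most $\ell$ elements;*

*(ii) a simple subalgebra of $\mathfrak{su}(W)$ that contains an irreducible subalgebra with more than $\ell$ simple ideals is $\mathfrak{su}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$.*

Indeed, Dynkin lists the proper inclusions $\mathfrak a\subset\mathfrak f$ of irreducible algebras in which $\mathfrak f$ is simple and is not one of these three. The list has finitely many rows, and the number of simple ideals of $\mathfrak a$ is bounded. In each row with $\mathfrak a$ simple, the type of $\mathfrak a$ determines that of $\mathfrak f$. We use nothing else about the list.

**Lemma 2.2.** *Let $\mathfrak t\subset\mathfrak s$ be semisimple and irreducible on $V$. Every simple ideal of $\mathfrak t$ lies in a simple ideal of $\mathfrak s$. The factor $V_i$ is the tensor product of the factors belonging to the simple ideals of $\mathfrak t$ contained in $\mathfrak s_i$.*

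*Proof:* Let $(X_a)$ be an orthonormal basis of a simple ideal of $\mathfrak t$. Suppose that it has non-zero components in $\mathfrak s_i$ and $\mathfrak s_j$, with $i\ne j$. The mixed Casimir operator $\sum_aX_a^{(i)}X_a^{(j)}$ is then non-zero, traceless and commutes with $\mathfrak t$. This contradicts Schur's lemma. The second assertion follows from the first and the irreducibility of $\mathfrak t$. $\Box$

**Lemma 2.3.** *Let $\mathfrak s\in\mathcal I$. If a simple ideal $\mathfrak h_1$ of $\mathfrak h$ has non-zero components in $k$ simple ideals of $\mathfrak s$, then $\binom k3\le d$. In particular, $k\le d+2$.*

*Proof:* Let $(X_a)$ be an orthonormal basis of $\mathfrak h_1$. For three of the $k$ indices, $i<j<l$, put
$$T_{ijl}=\sum_{a,b,c}Q([X_a,X_b],X_c)\,X_a^{(i)}X_b^{(j)}X_c^{(l)}\in\operatorname{End}V.$$
A product of three commuting skew-Hermitian operators is skew-Hermitian. Also $T_{ijl}$ is traceless and commutes with $J$. Hence $T_{ijl}\in\mathfrak g$. The invariance of the Cartan three-form of $\mathfrak h_1$ gives $T_{ijl}\in\mathfrak z$.

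Each $T_{ijl}$ is a non-zero element of $\mathfrak{sl}(V_i)\otimes\mathfrak{sl}(V_j)\otimes\mathfrak{sl}(V_l)$. These subspaces of $\operatorname{End}V$ are orthogonal to one another and to $\mathfrak s\supset\mathfrak h$. Thus the $T_{ijl}$ are linearly independent modulo $\mathfrak h$. $\Box$

**Proposition 2.3.** $\nu(\mathcal E\cap\mathcal I)\le(\ell^2+\ell+1)(d+1)$.

*Proof:* Suppose first that $\mathfrak h$ is abelian. A connected subgroup of maximal rank in a compact connected group is the identity component of the centraliser of its centre [BS]. The centre of an irreducible group is scalar. Hence the rank strictly increases along a chain of irreducible subalgebras. Elements of $\mathcal I$ have rank at least $\dim\mathfrak h$, whereas $\operatorname{rank}\mathfrak g\le\dim\mathfrak h+d$. Chains in $\mathcal I$ therefore have at most $d$ elements, and $\nu(\mathcal I)\le2d$.

Otherwise, fix a simple ideal $\mathfrak h_1$ of $\mathfrak h$, and let $\mathfrak r$ be the derived algebra of its normaliser in $\mathfrak g$. Then $\mathfrak r\in\mathcal L\setminus\{\mathfrak g\}$ is fixed by $Z$. We shall bound the chains in
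$$\mathcal F=(\mathcal E\cap\mathcal I)\setminus\mathcal N(\mathfrak r).$$

Let $\mathfrak s\in\mathcal F$. Call a simple ideal of $\mathfrak s$ *passive* if it commutes with $\mathfrak h_1$, and *active* otherwise. Since $\mathfrak s$ is split, $\mathfrak h_1$ lies in a single block. By the definition of a block, its simple ideals are exactly the active ones. By $(*)$, the passive ideals lie in $\mathfrak h'$, so they are ideals of $\mathfrak h$.

Let $k(\mathfrak s)$ and $p(\mathfrak s)$ be the numbers of active and passive ideals. Lemma 2.3 gives
$$1\le k(\mathfrak s)\le d+2.\tag{2.2}$$

Let $\mathfrak t\subsetneq\mathfrak s$ belong to $\mathcal F$. By Lemma 2.2, each active ideal of $\mathfrak t$ lies in an active ideal of $\mathfrak s$. Every active ideal of $\mathfrak s$ contains one, since otherwise it would commute with $\mathfrak h_1$. Hence $k(\mathfrak s)\le k(\mathfrak t)$. The passive ideals of $\mathfrak s$ lie in $\mathfrak h'\subset\mathfrak t$, so they are passive ideals of $\mathfrak t$. We claim that
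$$0\le p(\mathfrak t)-p(\mathfrak s)<\ell.\tag{2.3}$$

Let $\mathfrak a$ be the sum of the passive ideals of $\mathfrak t$ that are not ideals of $\mathfrak s$, and suppose that it has at least $\ell$ simple summands. Each summand lies in one active ideal of $\mathfrak s$ and commutes with all the others. But $\mathfrak a\subset\mathfrak h$, and the active ideals of $\mathfrak s$ are isomorphic as $\mathfrak h$-modules. So there is only one, say $\mathfrak f$.

The tensor factor of $\mathfrak f$ is $W=W_1\otimes W_2$, where the active ideals of $\mathfrak t$ act irreducibly on $W_1$ and $\mathfrak a$ acts irreducibly on $W_2$. By Theorem 2.1 (ii), $\mathfrak f$ is $\mathfrak{su}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$. In the last two cases, Schur's lemma shows that its bilinear form is a product of invariant forms on $W_1$ and $W_2$.

In all cases $\mathfrak f$ contains an algebra $\mathfrak b\supset\mathfrak a$, equal to $\mathfrak{su}(W_2)$, $\mathfrak{so}(W_2)$ or $\mathfrak{sp}(W_2)$, which commutes with $\mathfrak h_1$. It is simple, because $\dim W_2\ge8$. By $(*)$ it lies in $\mathfrak h'$. Then $\mathfrak a$ is a non-zero, non-simple ideal of $\mathfrak b$, a contradiction. This proves (2.3).

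By (2.2) and (2.3), the pair $(k,p)$ takes at most $d+\ell+1$ values along a chain in $\mathcal F$. Consider a part of the chain on which it is constant. There the passive ideals do not change, and each active ideal contains exactly one simple ideal of the preceding algebra. By Lemma 2.2, the two act on the same tensor factor. The inclusion is proper, since the active ideals of a given algebra all have the same dimension. Theorem 2.1 (i) shows that this part of the chain has at most $\ell$ elements.

Lemma 1.3 now gives
$$\nu(\mathcal E\cap\mathcal I)\le1+d+\ell(d+\ell+1)\le(\ell^2+\ell+1)(d+1).\qquad\Box$$

## 2.4 The Bound for the Cup Length

**Theorem 2.2.** *There is an absolute constant $C$ such that, for every compact connected Lie group $G$ and every closed connected subgroup $H$,*
$$\operatorname{cup}X_{G/H}\le\operatorname{cat}X_{G/H}\le C\,(1+\dim N_G(H)/H).$$

*Proof:* By Proposition 1.1 it suffices to bound $\nu(\mathcal P)$. Section 2.1 treats non-simple and exceptional algebras. For a simple classical algebra, Proposition 1.2 and Lemma 1.3 give
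$$\nu(\mathcal P)\le\nu(\mathcal E)\le\nu(\mathcal R)+\nu(\mathcal E\cap\mathcal I).$$
By Propositions 2.2 and 2.3, we may take $C=248+\ell^2+\ell$. $\Box$

Applying the theorem to the space $G/\tilde H$ of Section 1.1, we obtain:

**Corollary 2.1.** *For all $G/H$ as above, $\operatorname{cup}\Delta_{G/H}\le\operatorname{cat}\Delta_{G/H}\le C$. The same bounds hold for $X_{G/H}$ whenever $N_G(H)/H$ is finite.*

# Chapter 3

We show that Theorem 2.2 has the correct order, and that it has no analogue for the number of non-zero homology groups. We then compute the complex of a non-simple group.

## 3.1 Nerves with Large Cup Length

Subalgebras that are both minimal and maximal were used in [BWZ] and [Gr, Example 2.8] to disconnect the graph of $G/H$. Their orbits give a lower bound for the cup length.

**Proposition 3.1.** *Let $G$ be simple. Suppose that there is a non-toral subalgebra $\mathfrak k$ such that $\mathfrak h$ is maximal in $\mathfrak k$ and $\mathfrak k$ is maximal in $\mathfrak g$. Then the rational cup length of $X_{G/H}$ is at least the rank of $N_G(H)/H$.*

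*Proof:* We have $\mathfrak k=\mathfrak h+\mathfrak k'$, and $\mathfrak k'$ is comparable with no other element of $\mathcal P$. Its orbit is therefore a component of $|\mathcal P|$.

By maximality, $\mathfrak k$ is self-normalising in $\mathfrak g$. Likewise $\mathfrak h$ is self-normalising in $\mathfrak k$, since $\mathfrak k$ is non-toral. The stabiliser of $\mathfrak k'$ in $Z$ thus has Lie algebra $\mathfrak z\cap\mathfrak h$.

Hence the orbit is a quotient of the identity component $N_0$ of $N_G(H)/H$ by a finite subgroup. Its rational cohomology is that of $N_0$, an exterior algebra on $\operatorname{rank}N_0$ generators. $\Box$

**Corollary 3.1.** *For $d\ge1$, let $c(d)$ be the largest cup length of the nerve of a space with $\dim N_G(H)/H=d$. Then*
$$d\le c(d)\le C(d+1).$$

*Proof:* The principal three-dimensional subalgebra $\mathfrak k$ of $\mathfrak{sp}(d+1)$ is maximal [Dy]. Let $H$ be a maximal torus of the corresponding subgroup. This circle has weights $1,3,\dots,2d+1$, so its centraliser is a maximal torus of $Sp(d+1)$. Therefore $N_G(H)/H$ has dimension and rank $d$. Apply Proposition 3.1 and Theorem 2.2. $\Box$

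## 3.2 Nerves with Many Homology Groups

After Problem 6, Böhm and Kerr also ask about nerves with many non-zero homology groups.

Let $\Pi_{n,3}$ be the lattice of partitions of $\{1,\dots,n\}$ with no part of size two. Björner and Welker [BWe] proved that its proper part is homotopy equivalent to a wedge of spheres, whose dimensions are exactly $n-3-t$ for $1\le t\le\lfloor n/3\rfloor$.

**Theorem 3.1.** *Let $n\ge4$. Put $G=SO(2^n)$ for even $n$ and $G=Sp(2^{n-1})$ for odd $n$. Let $H\subset G$ be the image of $Sp(1)^n$ acting on $(\mathbb C^2)^{\otimes n}$. Then $N_G(H)/H$ is finite, and the lattice of subalgebras between $\mathfrak h$ and $\mathfrak g$ is $\Pi_{n,3}$. Hence $X_{G/H}$ has non-zero reduced homology in exactly $\lfloor n/3\rfloor$ degrees.*

*Proof:* The algebra $\mathfrak g$ consists of the skew elements of the real tensor power $\mathbb H^{\otimes n}$. Thus
$$\mathfrak g=\bigoplus_{|S|\text{ odd}}\mathfrak m_S,\qquad\mathfrak m_S=\bigotimes_{j\in S}\operatorname{Im}\mathbb H,$$
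and $\mathfrak h$ is the sum over the singletons. The $\mathfrak m_S$ are non-trivial, irreducible and pairwise inequivalent. So $d=0$, and every intermediate subalgebra is the sum over a family $\mathcal S$ of odd sets containing the singletons.

Consider two tensor monomials in the quaternion units, with supports $S$ and $T$. Let $R\subset S\cap T$ be the set of positions where they carry different imaginary units. They anticommute exactly when $|R|$ is odd, and their product has support $(S\triangle T)\cup R$. Hence $\mathcal S$ defines a subalgebra if and only if
$$S,T\in\mathcal S,\quad R\subset S\cap T,\quad|R|\text{ odd}\quad\Longrightarrow\quad(S\triangle T)\cup R\in\mathcal S.\tag{3.1}$$

Assume (3.1), and call a set *full* if all its odd subsets lie in $\mathcal S$. Taking $S=T$ shows that every member of $\mathcal S$ is full. The union of two members meeting in one point is again a member. By induction, a set is full as soon as all its triples lie in $\mathcal S$. Applying (3.1) also to triples sharing two points, we see that the union of any two intersecting triples in $\mathcal S$ is full.

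Let $B$ be a maximal full set with $|B|\ge3$, and let $T\in\mathcal S$ be a triple containing a point $b\in B$. Every pair in $B$ lies in a triple of $B$ containing $b$. It follows that $B\cup\{x\}$ is full for each $x\in T$, so $T\subset B$.

The maximal full sets of size at least three are therefore disjoint. With the remaining singletons they form a partition in $\Pi_{n,3}$, and $\mathcal S$ consists of the odd subsets of its parts. Conversely, every such family satisfies (3.1) and determines its partition. $\Box$

## 3.3 The Complex of a Non-Simple Group

We use two results about a finite lattice $L$ with proper part $\overline L$. Here $\Sigma$ denotes suspension, with $\Sigma\emptyset=S^0$.

First, $\overline{L_1\times L_2}\simeq\Sigma(\overline{L_1}*\overline{L_2})$ [Wa]; compare the product formula in [BK]. Second, if the complements $y$ of an element of $\overline L$ are pairwise incomparable, then by [BWa]
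$$\overline L\simeq\bigvee_y\Sigma\big(\overline{[0,y]}*\overline{[y,1]}\big).\tag{3.2}$$

**Theorem 3.2.** *Let $G/H$ be almost effective, of positive dimension and with finite gauge group. Then $\Delta_{G/H}$ is contractible unless*
$$(\mathfrak g,\mathfrak h)\cong\bigoplus_{i=1}^r(\mathfrak f_i^{\,n_i},\operatorname{diag}\mathfrak l_i),\qquad\mathfrak f_i\text{ simple},\quad\mathfrak l_i\subset\mathfrak f_i.$$
*In that case $\Delta_{G/H}\simeq\Sigma^{r-1}(D_1*\dots*D_r)$, where the complex $D$ of a summand $(\mathfrak f^n,\operatorname{diag}\mathfrak l)$ is as follows.*

*(i) If $\mathfrak l=\mathfrak f$, then $D$ is empty for $n=2$, and is a wedge of $(n-1)!$ spheres of dimension $n-3$ for $n\ge3$.*

*(ii) If $\mathfrak l\ne\mathfrak f$ and $n=1$, then $D$ is the complex $\Delta(\mathfrak f,\mathfrak l)$ of this pair.*

*(iii) If $\mathfrak l\ne\mathfrak f$ and $n\ge2$, then $D$ is a wedge of $a^{n-1}(n-1)!$ copies of $\Sigma^{n-1}\Delta(\mathfrak f,\mathfrak l)$. Here $a$ is the number, necessarily finite, of automorphisms of $\mathfrak f$ fixing $\mathfrak l$ pointwise.*

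*Proof:* Since $\mathfrak z\subset\mathfrak h$, the algebra $\mathfrak g$ is semisimple and $\mathfrak h=\mathfrak h'\oplus\mathfrak z$. If $\mathfrak g$ is not split, the complex is contractible by Lemma 1.4.

Suppose that $\mathfrak g$ is split. The centraliser $\mathfrak z$ is the sum of its intersections with the simple ideals, so $\mathfrak h$ is the sum of its intersections with the blocks. Identify the simple ideals of each block by isomorphisms commuting with $\operatorname{ad}\mathfrak h$. This gives the stated form of $(\mathfrak g,\mathfrak h)$.

The isotropy modules of different summands have no common constituent, since none has a trivial one. The lattice of intermediate subalgebras is therefore the product of the lattices of the summands. This proves the formula for $\Delta_{G/H}$.

Consider one summand, and denote its complex by $D^{(n)}$. If $n\ge2$, the inclusion $\mathfrak z\subset\mathfrak h$ forces the centraliser of $\mathfrak l$ in $\mathfrak f$ to vanish. So $\mathfrak l\ne0$ and $a$ is finite. If $\mathfrak l=\mathfrak f$, then $a=1$ and $D^{(2)}$ is empty.

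In the other cases with $n\ge2$, the sum of $\operatorname{diag}\mathfrak l$ and the last copy of $\mathfrak f$ is a proper element of the lattice. Its complements are the graphs of the homomorphisms $\phi:\mathfrak f^{n-1}\to\mathfrak f$ satisfying $\phi(Y,\dots,Y)=Y$ for $Y\in\mathfrak l$.

Such a homomorphism is an automorphism on one factor and vanishes on the others. There are thus $a(n-1)$ complements. Each is a maximal subalgebra, and the complex below it is $D^{(n-1)}$. By (3.2), $D^{(n)}$ is a wedge of $a(n-1)$ copies of $\Sigma D^{(n-1)}$. Induction gives (i) and (iii). $\Box$

## 3.4 Closing Remarks

Theorem 2.2 and Corollary 3.1 determine, up to a constant factor, how large the cup length of a nerve can be for a gauge group of given dimension. For finite gauge groups, a Lusternik–Schnirelmann count of Einstein metrics based on the cup length or category of the nerve is uniformly bounded. The Betti numbers, by Theorems 3.1 and 3.2, are not.

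We have not determined the best constant in Corollary 2.1. The complexes in Theorem 3.1, and those of non-simple groups in Theorem 3.2, have no non-zero products of positive-degree classes. We do not know whether this holds for every $\Delta_{G/H}$. The classification of the non-contractible complexes of simple groups also remains open.
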